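\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\h{{\mathfrak h}}
\def\g{{\mathfrak g}}
\def\k{{\Bbbk}}
\def\C{{\mathbb C}}
\def\cl{{\mathcal L}}
\def\cn{{\mathcal N}}
\def\ci{{\mathcal I}}
\DeclareMathOperator{\ext}{Ext}
\DeclareMathOperator{\Lie}{Lie}

\begin{document}

\title[A Hurewicz argument for the homotopy Lie algebra]%
{A Hurewicz argument for the homotopy Lie algebra of an arrangement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a connected, graded-commutative algebra generated in degree $1$,
with Koszul quadratic closure. Denham and Suciu described the homotopy Lie
algebra of $A$ as a semi-direct product of the holonomy Lie algebra with the
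free Lie algebra on a module $M$, provided $M$ lies in two adjacent degrees.
We give a short proof, valid in a wider range of degrees: $M$ is the homology
of the abelianization of a free ideal in the Quillen model of $A$, and a long
exact sequence lifts it to a space of free generators. In one case, when $M$
is nonzero in both degrees $3$ and $4$, the original formula for the action
needs a quadratic correction term. An arrangement of six planes in $\C^3$
shows that this term cannot be removed.
\end{abstract}

\maketitle

\section{Definitions and statement of the results}
\label{sec:intro}

\subsection{Holonomy and homotopy Lie algebras}
Throughout, $\k$ is a field of characteristic $0$, and $A$ is a connected,
graded-commutative $\k$-algebra generated by the finite-dimensional space
$A_1$. Write $B$ for the quadratic closure of $A$, and $J$ for the kernel of
$B\twoheadrightarrow A$.

\begin{definition}
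The {\em holonomy Lie algebra} $\h=\h_A$ has generators $A_1^*$ and, as
relations, the image of the map $A_2^*\to A_1^*\wedge A_1^*$ dual to the
product. The {\em homotopy Lie algebra} $\g=\g_A$ consists of the primitives
of the Hopf algebra $\ext_A(\k,\k)=U(\g)$. We put $R=U(\h)$. When $B$ is
Koszul, $R=\ext_B(\k,\k)$, and the {\em homotopy module} is the left
$R$-module $M=\ext_B(J,\k)$.
\end{definition}

As in \cite{DS}, an upper index $p$ is the cohomological degree and a lower
index $q$ is the internal degree; the polynomial degree is $p+q$. Signs are
governed by the parity of $q$, so that $\h=\g_0$ is an ordinary Lie algebra.
We write $\g_+=\bigoplus_{q>0}\g_q$, and $M[-2]^p_q=M^{p-2}_{q+2}$. Since $J$
begins in degree $3$ or later, $M_q=0$ for $q<3$.

\subsection{Main result}
Suppose $\h$ acts by derivations on a free Lie algebra $\Lie(V)$. By the
Poincar\'e--Birkhoff--Witt theorem, the enveloping algebra of
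$\Lie(V)\rtimes\h$ is the twisted tensor product $T(V)\,\widehat\otimes\,R$.
In this Hopf algebra, $T(V)$ and $R$ are subalgebras, $V$ and $\h$ are
primitive, and
\[
(1\otimes h)(v\otimes 1)=v\otimes h+[h,v]\otimes 1
\qquad (h\in\h,\ v\in V).
\]
If $V$ is an $R$-module, we call the action given by $[h,v]=hv$ the
{\em linear} action.

The main result of Denham and Suciu \cite[Theorem 1.5, Corollary 1.6]{DS}
assumes that $B$ is Koszul and that $M$ lies in internal degrees $\ell$ and
$\ell+1$. It asserts that there are isomorphisms of graded Hopf algebras and
Lie algebras
\begin{equation}
\label{eq:iso}
U(\g)\cong T(M[-2])\,\widehat\otimes\,R,
\qquad
\g\cong\Lie(M[-2])\rtimes\h,
\end{equation}
for the linear action. We prove the following.

\begin{theorem}
\label{th:main}
Assume that $B$ is Koszul and that, for some $\ell\ge3$, we have $M_q=0$
unless $\ell\le q\le 2\ell-2$.
\begin{enumerate}
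\item The Lie algebra $\g_+$ is free, and $\g_+/[\g_+,\g_+]\cong M[-2]$ as
bigraded $R$-modules. There are bigraded isomorphisms \eqref{eq:iso} for an
action of the form
\[
[h,m]=hm+\theta(h,m).
\]
Here $\theta(h,m)=0$ for $m\in M_q$ with $q<2\ell-2$, while
$\theta(h,m)\in[M_\ell,M_\ell]$ for $m\in M_{2\ell-2}$.
\item One can take $\theta=0$ if and only if the resulting sequence of
$R$-modules
\begin{equation}
\label{eq:ext}
0\longrightarrow[\g_{\ell-2},\g_{\ell-2}]\longrightarrow\g_{2\ell-4}
\longrightarrow M[-2]_{2\ell-4}\longrightarrow0
\end{equation}
splits. In particular, the action is linear if $M_{2\ell-2}=0$.
\end{enumerate}
\end{theorem}

\begin{corollary}
\label{cor:ds}
Assume that $B$ is Koszul and that $M_q=0$ unless $\ell\le q\le\ell+1$, for
some integer $\ell$. Then \eqref{eq:iso} holds, for an action as in
Theorem~\ref{th:main}. The action is linear, except possibly when $M_3$ and
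$M_4$ are both nonzero.
\end{corollary}

Indeed, if $M\ne0$, we may take $\ell$ to be the least $q$ with $M_q\neq0$.
Then $\ell\ge3$, so $\ell+1\le2\ell-2$, with equality only for $\ell=3$.

Corollary~\ref{cor:ds} is the theorem of Denham and Suciu, except that it
does not claim linearity in one case. In that case, the statement printed in
\cite{DS} is false in general.

\begin{prop}
\label{prop:counter}
Let $A$ be the quotient of $\bigwedge(e_1,\dots,e_6)$ by $e_1e_2e_3$,
$e_4e_5e_6$, and all elements of degree at least $4$. Then $B$ is Koszul and
$M=M_3\oplus M_4$. However, for the linear action there are no isomorphisms
\eqref{eq:iso}, even ones required to preserve only the cohomological degree.
\end{prop}

Thus we prove the original statement in every case in which it is true, and a
corrected statement under its full hypothesis.

\subsection{Earlier work}
The proof in \cite{DS} compares the minimal resolution of $\k$ over $A$ with
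its linear strand. It builds a spectral sequence from an injective resolution
and proves collapse by examining cocycle representatives. It embeds $M_\ell$
in $U(\g)$ as an $R$-submodule, but does not do the same for $M_{\ell+1}$.

A second route, suggested by a remark of Iyengar recorded in
\cite[\S1.2]{DS}, goes through Golod homomorphisms. One must first establish
the Golod property, then invoke Avramov's structure theory \cite{Av78,Av86},
and then identify the action. Closely related are L\"ofwall's results on
algebras whose Koszul complex has little homology \cite{Lo86,Lo94} (see also
\cite[\S2]{Ro}), and Positselski's duality between Koszulity of a kernel and
freeness \cite{Po}. A bound of the shape $2\ell-2$ already appears in
L\"ofwall's criterion for Golod rings \cite{Lo86}.

The proof below uses no spectral sequence, Massey products, or Golod theory.
It has two steps, Lemmas~\ref{lem:ab} and \ref{lem:hur}, and it produces the
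Lie bracket, the coproduct, and the action together. The ideas behind the
steps are classical. The first is the Lie algebra form of the Magnus
embedding of a relation module. The second is the comparison of a free
differential Lie algebra with its abelianization, as in \cite{Qu} and
\cite[\S22]{FHT}. Our contribution is to apply them to the kernel of the map
from the Quillen model to $\h$, and to find the correction term. The
topological picture that guides the argument is described in
Section~\ref{sec:top}.

\subsection{Hyperplane arrangements}
The applications in \cite{DS} rest on checking that certain Orlik--Solomon
algebras satisfy the hypothesis of Corollary~\ref{cor:ds}. The Hilbert series
of $U(\g)$, which is used there to tell arrangements apart, does not depend on
$\theta$. For generic slices, $M$ lies in a single degree, so $\theta=0$. The
correction concerns only hypersolvable arrangements of singular range $(3,4)$,
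and it does occur among them; see \S\ref{subsec:arr}.

\section{Some homological algebra}
\label{sec:alg}

\subsection{The Quillen model}
All Lie algebras below are bigraded, lie in degrees $p\ge1$, $q\ge0$, and are
finite-dimensional in each polynomial degree. Differentials have bidegree
$(1,-1)$, so they preserve the polynomial degree. We write $\Lie^n$ for the
span of the brackets of length $n$ in a free Lie algebra. We use three
textbook facts; see \cite[\S21]{FHT} and \cite[Appendix B]{Qu}.
\begin{itemize}
\item[(F1)] (Poincar\'e--Birkhoff--Witt.) If $\cn$ is a subalgebra of $\cl$,
then $U(\cl)$ is a free left $U(\cn)$-module. The space of primitives of
$U(\cl)$ is $\cl$.
\item[(F2)] (Quillen.) For a differential Lie algebra $\cl$ and a complex $X$,
the natural maps $U(H(\cl))\to H(U(\cl))$ and $\Lie^n(H(X))\to H(\Lie^n(X))$
are isomorphisms.
\item[(F3)] (Shirshov--Witt.) A homogeneous subalgebra $\cn$ of a free Lie
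algebra is free, on any homogeneous complement of $[\cn,\cn]$.
\end{itemize}
To match the positive gradings in these references, use the degree $q+2(p+q)$,
which has the same parity as $q$.

Let $W=\bigoplus_{j\ge1}A_j^*$, with $A_j^*$ in bidegree $(p,q)=(1,j-1)$. The
dual of the reduced bar construction of $A$ is $\Omega=\Omega_A=(T(W),d)$,
where the derivation $d$ extends the transpose $W\to W\otimes W$ of the
product, with the usual signs. Its homology is $\ext_A(\k,\k)$. The coproduct
is dual to the shuffle product, which means that $W$ is primitive.

Since $A$ is graded-commutative, $dW\subseteq[W,W]$. Hence $\Omega=U(\cl)$,
where
\[
\cl=\cl_A=(\Lie(W),d)
\]
is the {\em Quillen model} of $A$. By (F1) and (F2), $H(\cl)=\g$. In internal
degree $0$, this homology is $\Lie(A_1^*)/(dA_2^*)=\h$. So there is a
surjection $\cl\to\h$ of differential Lie algebras, and we set
\[
\cn=\ker(\cl\to\h),\qquad X=\cn/[\cn,\cn].
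\]
Then $H(\cn)=\ker(\g\to\h)=\g_+$, and $\cn$ is a free Lie algebra by (F3). The
bracket makes $X$ a complex of modules over $\cl/\cn=\h$, that is, over $R$.

\subsection{The homotopy module}
From now on $B$ is Koszul; equivalently, $\Omega_B\to R$ is a
quasi-isomorphism. Let $e_i$ and $x_i$ be dual bases of $A_1$ and $A_1^*$. A
finite-dimensional graded $B$-module $N$ has a Koszul complex \cite{Pr}
\[
K_j(N)=R\otimes N_j^*,\qquad
\partial(r\otimes f)=\sum_i rx_i\otimes fe_i .
\]
Its homology is $H_j(K(N))=\ext_B(N,\k)_j$, as a left $R$-module. To see this,
recall that the dual bar complex $\Omega_B\otimes N^*$ computes
$\ext_B(N,\k)$, with the Yoneda action given by left multiplication. The map
$\Omega_B\otimes N^*\to R\otimes N^*$ is a quasi-isomorphism, by the five
lemma applied to the filtration by degree in $N^*$. (Here and below we ignore
signs in differentials that depend only on $j$, since they change neither
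cycles nor boundaries.)

The sequence $0\to K(A)\to K(B)\to K(J)\to0$ is exact, and $H_j(K(B))=0$ for
$j\geq1$. The connecting map therefore gives $R$-linear isomorphisms
\begin{equation}
\label{eq:conn}
M_{j+1}\cong H_j(K(A))\qquad(j\ge1),
\end{equation}
which raise the cohomological degree by $1$.

\begin{lemma}
\label{lem:ab}
There is an isomorphism of bigraded $R$-modules $H(X)\cong M[-2]$.
\end{lemma}

\begin{proof}
Let $S=U(\cn)$, and let $S^+$ and $\Omega^+$ be the augmentation ideals. The
kernel of $\Omega=U(\cl)\to U(\h)=R$ is $\ci=S^+\Omega$. By (F1),
$\ci\cong S^+\otimes_S\Omega$ as right $\Omega$-modules. Applying
$-\otimes_\Omega\k$ gives
\[
\ci/\ci\Omega^+\cong S^+/(S^+)^2\cong X .
\]
This isomorphism is induced by the inclusion $\cn\subset\ci$, so it is a chain
map. It is $R$-linear because, for $x\in\cl_0$ and $n\in\cn$, we have
$[x,n]=xn-nx\equiv xn$ modulo $\ci\Omega^+$.

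On the other hand, $\Omega^+=\Omega\otimes W$, so
$\Omega^+/\ci\Omega^+=R\otimes W$. Hence
\[
X\cong\ker\big(\Omega^+/\ci\Omega^+\to\Omega/\ci\big)
=\ker(R\otimes W\to R).
\]
The differential that $d$ induces on $R\otimes W$ is the Koszul differential.
Indeed, $d\Omega\subseteq\ci$, and the only terms of $dw\in W\otimes W$ that
survive are those with first factor in $A_1^*$. Likewise, the map
$R\otimes W\to R$ is $\partial\colon K_1(A)\to K_0(A)$ on $R\otimes A_1^*$,
and zero on the other summands. Thus $X$ is the truncated Koszul complex
\[
\cdots\longrightarrow K_3(A)\longrightarrow K_2(A)\longrightarrow
\ker\big(K_1(A)\to K_0(A)\big),
\]
with $R^p\otimes A_j^*$ placed in bidegree $(p+1,j-1)$. By \eqref{eq:conn},
$H_q(X)=H_{q+1}(K(A))\cong M_{q+2}$ for all $q\ge0$, with a total shift of $2$
in cohomological degree.
\end{proof}

\section{Proof of the main theorem}
\label{sec:proof}

\subsection{A Hurewicz lemma}
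Put $V=H(X)$. The projection $\cn\to X$ induces an $R$-linear map
\[
\eta\colon\g_+=H(\cn)\longrightarrow V,
\]
which vanishes on $[\g_+,\g_+]$.

\begin{lemma}
\label{lem:hur}
Suppose that, for some $a\geq1$, we have $V_q=0$ unless $a\le q\le2a$. Then
$\eta$ is onto, and every bigraded $\k$-linear section $s$ of $\eta$ extends
to an isomorphism of Lie algebras $\Lie(V)\to\g_+$.
\end{lemma}

\begin{proof}
Let $\Gamma^1=\cn$ and $\Gamma^{n+1}=[\cn,\Gamma^n]$. This is a filtration by
subcomplexes, and it is finite in each polynomial degree. Since $\cn$ is free,
the bracket identifies the complex $\Gamma^n/\Gamma^{n+1}$ with $\Lie^n(X)$.
By (F2),
\begin{equation}
\label{eq:gr}
H(\Gamma^n/\Gamma^{n+1})=\Lie^n(V).
\end{equation}
For $n\ge2$, the right side vanishes in internal degrees below $2a$. Hence so
does $H(\Gamma^2)$. In the exact sequence
\[
H_q(\cn)\xrightarrow{\ \eta\ }V_q\longrightarrow H_{q-1}(\Gamma^2),
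\]
the last term is zero for $q\le2a$, and the middle term is zero for $q>2a$.
So $\eta$ is onto.

Given $s$, choose homogeneous cycles representing the images of a homogeneous
basis of $V$. This defines a map of differential Lie algebras
$f\colon(\Lie(V),0)\to\cn$ that sends $\Lie^n(V)$ into $\Gamma^n$. By
\eqref{eq:gr}, each induced map $\Lie^n(V)\to\Gamma^n/\Gamma^{n+1}$ is a
quasi-isomorphism. By the five lemma, so is $f$.
\end{proof}

\subsection{The semi-direct product}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Lemma~\ref{lem:ab}, $V\cong M[-2]$, so Lemma~\ref{lem:hur} applies with
$a=\ell-2$. Choose a section $s$. It gives $\g_+\cong\Lie(V)$, and under this
isomorphism $\eta$ is the projection onto $V$. Therefore
$\ker\eta=[\g_+,\g_+]$. This kernel vanishes in internal degrees below $2a$,
and equals $[V_a,V_a]=[\g_a,\g_a]$ in degree $2a$.

Since $\g_0=\h$ is a subalgebra and $\g_+$ is a complementary ideal,
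$\g=\g_+\rtimes\h$. Taking enveloping algebras gives both isomorphisms
\eqref{eq:iso}. For $h\in\h$ and $v\in V_q$, the element
\[
\theta(h,v)=[h,s(v)]-s(hv)
\]
has internal degree $q$, and it lies in $\ker\eta$ because $\eta$ is
$R$-linear. So it is zero for $q<2a$, and lies in $[V_a,V_a]$ for $q=2a$. This
proves (1).

Finally, $\theta=0$ exactly when $s$ is $R$-linear. This is automatic in
degrees below $2a$. In degree $2a$, it says that $s$ splits \eqref{eq:ext}.
This proves (2).
\end{proof}

\section{A non-split example}
\label{sec:example}

\subsection{A truncated tensor product}
In the example, a nonzero bracket of two free generators of $\g_+$ lies in
the $R$-submodule generated by other free generators.

\begin{proof}[Proof of Proposition~\ref{prop:counter}]
Let $C=\bigwedge(e_1,e_2,e_3)/(e_1e_2e_3)$ and $D=C\otimes C$. The top degree
of $D$ is $4$, and $A=D/D_4$. The quadratic closure of $A$ is the exterior
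algebra, which is Koszul, and $\h$ is abelian. Since $A_j=0$ for $j\geq4$,
formula \eqref{eq:conn} gives $M=M_3\oplus M_4$. By Theorem~\ref{th:main} with
$\ell=3$, the Lie algebra $\g_+$ is free, and $\g_1$ is part of a space of
free generators.

The model $\cl_D$ is obtained from $\cl_A$ by adjoining the generators
$D_4^*$, of bidegree $(1,3)$. So the two models agree in internal degrees
$q\le2$. In degree $3$, the space $\cl_D$ is spanned by $\cl_A$ and the
brackets
\[
[x_{i_1},[\,\dots,[x_{i_r},u]\dots]],\qquad u\in D_4^*,\ r\geq0.
\]
The differential of such a bracket is $[x_{i_1},[\,\dots,[x_{i_r},du]\dots]]$.
It follows that the induced map $\iota\colon\g\to\g_D$ is bijective in
internal degree $1$. It also follows that its kernel in internal degree $2$ is
the $R$-submodule generated by the classes of the cycles $du$. These classes
lie in $\g^2_2$.

The K\"unneth formula gives $\g_D=\g_C\times\g_C$. The homotopy module of $C$
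is a copy of $\ext(\k,\k)$ over $\bigwedge(e_1,e_2,e_3)$, placed in internal
degree $3$. So by Theorem~\ref{th:main} there is a nonzero $y\in(\g_C)^2_1$.
Let $y_1,y_2\in\g^2_1$ be the preimages of $(y,0)$ and $(0,y)$. They are
linearly independent elements of a space of free generators, so
$[y_1,y_2]\neq0$. Their images in $\g_D$ commute, so $\iota[y_1,y_2]=0$. As
$[y_1,y_2]$ has bidegree $(4,2)$, the description of $\ker\iota$ gives
\begin{equation}
\label{eq:bad}
0\ne[y_1,y_2]\in[\g^1,[\g^1,\g^2]].
\end{equation}

Since $\h$ is abelian, $\g^1=\h$ and $\g^2\subset\g_+$. Therefore $\eta$ maps
the finite-dimensional space $[\g^1,[\g^1,\g^2]]$ onto $R^2M^0$. By
\eqref{eq:bad}, this map has a nonzero kernel. Now let
$\tilde\g=\Lie(M[-2])\rtimes\h$, with the linear action. Then $\tilde\g^1=\h$
and $\tilde\g^2=M^0$, so $[\tilde\g^1,[\tilde\g^1,\tilde\g^2]]=R^2M^0$. Hence
\[
\dim\,[\g^1,[\g^1,\g^2]]>\dim\,[\tilde\g^1,[\tilde\g^1,\tilde\g^2]],
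\]
and no isomorphism $\g\cong\tilde\g$ preserves the cohomological degree. The
same holds for the enveloping algebras, since an isomorphism of Hopf algebras
restricts to the primitives.
\end{proof}

\begin{remark}
Every bigraded space of free generators of $\g_+$ contains $\g^2$ and does not
contain $[y_1,y_2]$. By \eqref{eq:bad}, no such space is stable under $\h$.
So the failure does not depend on the signs, or on the side, chosen for the
action of $R$ on $M$.
\end{remark}

\subsection{Two prisms}
\label{subsec:arr}
Consider the six affine planes in $\C^3$ defined by
\[
x\,y\,(x+y-1)\cdot z\,(x+2y+z+2)\,(x+2y+2z+1).
\]
The first three planes bound a prism, and so do the last three. Any two planes
meet in a line, the two prism triples have empty intersection, every other
triple meets in a point, and no four planes meet. Thus the Orlik--Solomon
algebra \cite[Chapter 3]{OT} is the algebra $A$ of
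Proposition~\ref{prop:counter}.

The cone is a central arrangement of seven hyperplanes in $\C^4$, no three of
which contain a common plane. It belongs to the class treated in
\cite[Example 4.8]{DS}. Its Orlik--Solomon algebra is
$A\otimes\bigwedge(e_0)$. Passing to the cone adds a central element to $\g^1$
and leaves $M$ unchanged, so it does not affect the two dimensions compared
above. The term $\theta$ is therefore needed for central arrangements as well.

\section{Topological interpretation}
\label{sec:top}

The following analogy is not used in the proofs. Think of $\cl$ as a space $Y$
with fundamental group $\h$, and of $\cn$ as its universal cover
$\widetilde Y$. Lemma~\ref{lem:ab} identifies $M_q$ with
$H_{q-1}(\widetilde Y)$; for generic slices, compare \cite{DP} and
\cite[\S7.1]{DS}. Lemma~\ref{lem:hur} corresponds to the classical fact that
an $(n-1)$-connected complex of dimension at most $2n-1$, with $n\ge2$, is
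rationally a wedge of spheres. Here $n=\ell-1$.

For $\ell=3$, the sequence \eqref{eq:ext} corresponds to Whitehead's sequence
for a $3$-dimensional complex,
\[
0\longrightarrow\Gamma(\pi_2Y)\longrightarrow\pi_3Y\longrightarrow
H_3(\widetilde Y)\longrightarrow0,
\]
where $\Gamma$ is Whitehead's quadratic functor. Baues and Bleile \cite{BB}
showed, using finite cyclic fundamental groups, that this sequence need not
split over $\pi_1Y$. Proposition~\ref{prop:counter} is a graded counterpart of
their result in characteristic $0$.

\begin{thebibliography}{99}

\bibitem{Av78} L.~L. Avramov, \emph{Small homomorphisms of local rings},
J. Algebra \textbf{50} (1978), 400--453.

\bibitem{Av86} L.~L. Avramov, \emph{Golod homomorphisms}, in: Algebra,
algebraic topology and their interactions (Stockholm, 1983), Lecture Notes in
Math., vol.~1183, Springer, 1986, 59--78.

\bibitem{BB} H.-J. Baues and B.~Bleile, \emph{The third homotopy group as a
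$\pi_1$-module}, arXiv:1309.6510.

\bibitem{DS} G.~Denham and A.~I. Suciu, \emph{On the homotopy Lie algebra of
an arrangement}, Michigan Math. J. \textbf{54} (2006), 319--340. Numbering
refers to arXiv:math/0502417.

\bibitem{DP} A.~Dimca and S.~Papadima, \emph{Hypersurface complements, Milnor
fibers and higher homotopy groups of arrangements}, Ann. of Math. \textbf{158}
(2003), 473--507.

\bibitem{FHT} Y.~F\'elix, S.~Halperin, and J.-C. Thomas, \emph{Rational
homotopy theory}, Grad. Texts in Math., vol.~205, Springer, 2001.

\bibitem{Lo86} C.~L\"ofwall, \emph{On the subalgebra generated by the
one-dimensional elements in the Yoneda Ext-algebra}, in: Algebra, algebraic
topology and their interactions (Stockholm, 1983), Lecture Notes in Math.,
vol.~1183, Springer, 1986, 291--338.

\bibitem{Lo94} C.~L\"ofwall, Appendix B to: J.-E. Roos, \emph{A computer-aided
study of the graded Lie algebra of a local commutative Noetherian ring},
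J. Pure Appl. Algebra \textbf{91} (1994), 255--315.

\bibitem{OT} P.~Orlik and H.~Terao, \emph{Arrangements of hyperplanes},
Grundlehren Math. Wiss., vol.~300, Springer, 1992.

\bibitem{Po} L.~Positselski, \emph{Koszul property and Bogomolov's
conjecture}, Int. Math. Res. Not. (2005), no.~31, 1901--1936; arXiv:1405.0965.

\bibitem{Pr} S.~B. Priddy, \emph{Koszul resolutions}, Trans. Amer. Math. Soc.
\textbf{152} (1970), 39--60.

\bibitem{Qu} D.~Quillen, \emph{Rational homotopy theory}, Ann. of Math.
\textbf{90} (1969), 205--295.

\bibitem{Ro} J.-E. Roos, \emph{The homotopy Lie algebra of a complex
hyperplane arrangement is not necessarily finitely presented}, Experiment.
Math. \textbf{17} (2008), 129--143; arXiv:math/0610126.

\end{thebibliography}

\end{document}
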